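# GLOBAL BOUNDS FOR THE GINZBURG-LANDAU EQUATIONS IN DIMENSION THREE AND HIGHER

Claude

*Autonomous unpublished manuscript*

**Abstract**: We enlarge the set of dispersion parameters $(\alpha,\beta)$ for which the complex Ginzburg-Landau equation has a global semiflow and an absorbing ball in $L^\infty(\mathbb R^d)$. For the cubic equation in dimension 3 it is enough that $(|\alpha|-\sqrt8)_+(|\beta|-\sqrt3)_+\le6$. In the remaining case $\alpha\beta<0$ of the problem, this region strictly contains the two regions known so far. For higher nonlinearities we obtain, in every dimension, regions which do not shrink with the power. In dimension 3 every power is allowed when $-1/4\le\alpha\beta\le2$. The bounds depend neither on the initial data nor on boundary conditions.

# I INTRODUCTION.

Slowly modulated oscillations of an extended medium are described by the complex Ginzburg-Landau equations

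$$\partial_tu=(1+i\alpha)\Delta u+P(u,\bar u)-(1+i\beta)|u|^{2q}u .\qquad(CGL_q)$$

Here $x\in\mathbb R^d$, $\alpha,\beta\in\mathbb R$, $q\ge1$ is an integer, and the polynomial $P$ has degree at most $2q$. The patterns of interest fill the whole medium, so one looks for a global semiflow on $L^\infty(\mathbb R^d)$ and for bounds independent of the size of the system.

Collet [C.] obtained such a semiflow, with an absorbing ball, for all $\alpha,\beta$ when $qd\le2$. For the cubic equation in dimension 3 he assumed $\alpha\beta>0$, or $|\alpha|<\sqrt3$, or $|\beta|<\sqrt3$. (His Theorem 9 is stated for every $q$, but in dimension 3 the proof treats $q=1$.) The work of Doering, Gibbon and Levermore [D.G.L.], Ginibre and Velo [G.V.] and Mielke [M.1], [M.2] led, for $qd>2$, to the two sufficient conditions

$$|\alpha|<\frac{2\sqrt{qd-1}}{qd-2},\tag{1.1}$$

$$q(d-2)<2\quad\text{and}\quad-(1+\alpha\beta)<\frac{\sqrt{2q+1}}q\,|\alpha-\beta| .\tag{1.2}$$

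For the energy critical power in dimension 3 see [C.L.S.Z.]. When $|\beta|\le\sqrt{2q+1}/q$ the nonlinearity is monotone [O.Y.], and regularity is known up to and slightly beyond $q(d-4)=2$ [K.S.Z.]. We know of no better conditions in the literature.

Some restriction is to be expected. Without nonlinear damping (formally $|\beta|=\infty$) the cubic equation in dimension 3 has singular solutions [P.S.], [D.F.], for instance near $|\alpha|=5.95$ [D.S.]. So do certain supercritical defocusing Schrödinger equations [B.C.G.S.], which correspond to $\alpha=\beta=\infty$.

To describe the new regions, put

$$\phi=\arctan\alpha,\quad\psi=\arctan\beta,\quad\eta=\sqrt{d\,(-\alpha\beta)_+},\quad r_0=\max\Big(2,\frac{dq}{q+1}\Big).$$

We prove global existence, together with a bound independent of the solution (Theorem 8), under any one of the following hypotheses.

**(H1)** $d=3$, $q=1$ and $(|\alpha|-\sqrt8)_+\,(|\beta|-\sqrt3)_+\le6$.

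**(H2)** $|\psi|+|\phi-\psi|<\pi/2$ and $d/2-1/q<2-2|\psi|/\pi$.

**(H3)** $\eta<1$ and $(r_0-2)^2(\alpha^2+|\alpha\beta|)<4(1-\eta)(r_0-1-\eta)$.

Consider first the cubic equation in dimension 3. The case $\alpha\beta\ge0$ is covered by (1.2), and also by (H3). For $\alpha\beta<0$ the known conditions read $|\alpha|<\sqrt8$ and $(|\alpha|-\sqrt3)(|\beta|-\sqrt3)<4$. The closures of both regions lie in the interior of (H1). At $|\alpha|=4$ the limit on $|\beta|$ moves from about $3.50$ to $6.85$, and on the line $\beta=-\alpha$ it moves from about $3.73$ to $4.79$.

Consider next the energy supercritical powers, $q(d-2)>2$. There the earlier results require $|\alpha|$ or $|\beta|$ to be $O(q^{-1/2})$, whereas (H2) and (H3) contain open sets which work for all $q$ at once (Corollary 9). The gain is already large for $d=q=3$ and $\alpha=\beta$, where $|\alpha|\le\sqrt7/3$ is replaced by $|\alpha|<\sqrt{40}$. We do not claim that the three hypotheses are optimal.

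Each hypothesis comes from its own local estimate.

For (H1) we follow the $\dot H^{1/2}$ and $L^3$ norms together. Either may grow, but the term producing growth of one is controlled by the dissipation of the two. The link is provided by inequalities of Stroock-Varopoulos type [V.], here with complex exponents.

For (H2) we test the equation with a one-sided time derivative of order $\gamma\in(1,2)$. Convexity gives a sign to the nonlinear term, as it does for the multipliers of Zames and Falb in control theory [Z.F.].

For (H3) we use a power of the energy density and a Bochner formula. Such formulas are classical for the real equation (see [C.S.]). The point here is that for $\alpha\beta>0$ dispersion only adds a divergence, which can be bounded uniformly in $q$.

Section II contains these estimates. In Section III we deduce a Liouville theorem, and then the $L^\infty$ bounds by the rescaling method of Poláčik, Quittner and Souplet [P.Q.S.].

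We use the following notation. We set $f=|u|^{2q}u$, $F=|u|^{2q+2}/(2q+2)$ and $Q_R=\{|x|<R,\ -R^2<t\le0\}$. The symbol $\iint$ without a domain denotes integration over $\mathbb R^d\times(-\infty,0)$, and $\langle a,b\rangle=\iint\bar ab$, with norm $\|\cdot\|$. The dot product of complex vectors is bilinear. The positive constants $C,c$ never depend on the solution.

A *cut-off for $Q_k$* is a product $\zeta=\zeta_1(x)\zeta_2(t)$ of smooth functions with values in $[0,1]$. The function $\zeta_1$ equals 1 for $|x|\le k$ and is supported in $|x|<k+1$. The function $\zeta_2$ is nondecreasing, equals 1 for $t\ge-k^2$ and is supported in $t>-(k+1)^2$.

# II THE LOCAL ESTIMATES.

Throughout this section $u$ is a smooth solution on $\mathbb R^d\times(-\infty,0]$ of the scale invariant equation

$$\partial_tu=(1+i\alpha)\Delta u-(1+i\beta)f .\tag{2.1}$$

If $\zeta$ is a cut-off, $v=\zeta u$ satisfies

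$$\partial_tv-(1+i\alpha)\Delta v+(1+i\beta)\zeta f=g,\qquad g=u\,\partial_t\zeta-(1+i\alpha)(2\nabla\zeta\cdot\nabla u+u\Delta\zeta).\tag{2.2}$$

We shall also use

$$H:=\Re(\nabla\bar f\cdot\nabla u)=|u|^{2q}\big(|\nabla u|^2+2q|\nabla|u||^2\big)\ge0,\qquad|\nabla F|^2\le2FH .\tag{2.3}$$

The first lemma is a local form of the usual energy estimates (compare [C.], [G.V.]).

**Lemma 1.** *For all $\alpha,\beta$,*

$$\iint_{Q_3}\big(|u|^2+|\nabla u|^2+|u|^{2q+2}\big)\le C\min\Big(1,\iint_{Q_4}|u|^2\Big).$$

*If $\alpha\beta>-1$, then also $\iint_{Q_2}(|\partial_tu|^2+|f|^2)\le C$.*

**Proof.** Let $\zeta$ be a cut-off for $Q_3$. Multiplying (2.1) by $\zeta^4\bar u$ and integrating the real part gives

$$\iint\zeta^4\big(\tfrac12|\nabla u|^2+|u|^{2q+2}\big)\le C\iint\zeta^2|u|^2\le C+\tfrac12\iint\zeta^4|u|^{2q+2}.$$

The first assertion follows.

If $\alpha\beta>-1$ there is $\kappa>0$ with $|\beta-\kappa\alpha|<2\sqrt\kappa$. One can take $\kappa=|\beta/\alpha|$ if $\alpha\beta\ne0$, $\kappa$ large if $\alpha=0$, and $\kappa$ small if $\beta=0$. Then

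$$\begin{aligned}\Re\big((\kappa\bar f-\Delta\bar u)\partial_tu\big)&=-|\Delta u|^2-\kappa|f|^2+(\beta-\kappa\alpha)\Im(\bar f\Delta u)+(1+\kappa)\Re(\bar f\Delta u)\\&\le-c\big(|\Delta u|^2+|f|^2\big)+(1+\kappa)\Re(\bar f\Delta u).\end{aligned}$$

Multiply by $\zeta^2$, where $\zeta$ is now a cut-off for $Q_2$, and integrate by parts. Dropping $H$ and the term at $t=0$, which have the good sign, we get

$$\iint\zeta^2\big(|\Delta u|^2+|f|^2\big)\le C\iint_{Q_3}\Big(F+|\nabla u|^2+\zeta|\nabla u|\big(|\partial_tu|+|f|\big)\Big).$$

Since $|\partial_tu|\le C(|\Delta u|+|f|)$, Young's inequality and the first assertion finish the proof. ∎

For the cubic equation we need three inequalities between increments of powers. The first is a case of the inequality of Liskevich and Perelmuter [L.P.].

**Lemma 2.** *For $z,z'\in\mathbb C$ let $\delta_j=|z|^jz-|z'|^jz'$. Then*

$$\sqrt3\,|\Im(\overline{\delta_2}\,\delta_0)|\le\Re(\overline{\delta_2}\,\delta_0),\tag{2.4}$$

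$$|\delta_1|^2\le\tfrac{16}{15}\,\Re(\overline{\delta_{3/2}}\,\delta_{1/2}),\tag{2.5}$$

$$\pm\sqrt{10}\;\Im(\overline{\delta_2}\,\delta_0)\le\Re(\overline{\delta_{3/2\pm i}}\,\delta_{1/2\pm i}).\tag{2.6}$$

**Proof.** By continuity and symmetry we may assume $z/z'=e^{s+iy}$ with $s>0$. For real $\mu,\tau$, expanding the product gives

$$\frac{\overline{\delta_{1+\mu+i\tau}}\;\delta_{1-\mu+i\tau}}{2|zz'|^2}=\cosh2s-\cosh(\mu s)\cos(y+\tau s)+i\sinh(\mu s)\sin(y+\tau s).$$

Put $S=\sinh s$. Inequality (2.4) follows from $3S^2+\cosh^2s=1+4S^2\le\cosh^22s$. Inequality (2.5) follows from $16\cosh(s/2)-15\le\cosh2s$, which holds term by term in the power series.

Changing $y$ into $-y$ exchanges the two signs in (2.6), so we take the upper one. It reads

$$\big(\sqrt{10}\,S-\cosh\tfrac s2\sin s\big)\sin y+\cosh\tfrac s2\cos s\,\cos y\le\cosh2s .$$

This holds for all $y$ provided

$$10S^2-2\sqrt{10}\,S\cosh\tfrac s2\sin s+\cosh^2\tfrac s2\le1+4S^2+4S^4 .$$

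Since $\cosh^2(s/2)\le1+S^2/4$, it suffices to check that

$$\tfrac{25}4S\le4S^3+2\sqrt{10}\,\cosh\tfrac s2\sin s .$$

Let $s\le\pi$. From $S-S^3/6\le s\le S$ we get $\cosh(s/2)\sin s\ge s-s^3/6\ge S-S^3/3$. The inequality follows because $25/4<2\sqrt{10}<12$. For $s>\pi$ we use $\cosh(s/2)\le S$ and $4S^2>16>25/4+2\sqrt{10}$. ∎

**Theorem 3.** *Under (H1),*

$$\iint_{Q_1}|u|^5\le C\min\Big(1,\iint_{Q_4}|u|^2\Big).$$

**Proof.** Let $\zeta$ be a cut-off for $Q_1$, $v=\zeta u$, $\Lambda=\sqrt{-\Delta}$ and $w_j=|u|^ju$. The function $w_j$ is $C^1$ when $j=0$ or $\Re j>0$. Set

$$E=\iint_{Q_2}\big(|u|^2+|u|^4+|\nabla u|^2\big),\qquad U=\|\Lambda^{3/2}v\|^2,\qquad W=\iint\zeta^2|u|^5 .$$

By Lemma 1 it suffices to prove $W\le CE$. Note that $\|g\|^2+\|\Lambda v\|^2+\|\zeta w_1\|^2\le CE$.

We first separate the cut-off from the quadratic forms. With a prime denoting the value at $(x',t)$, define

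$$[a,b]=\frac1{2\pi^2}\int_{-\infty}^0dt\int_{\mathbb R^3\times\mathbb R^3}\zeta\zeta'\,\frac{\overline{(a-a')}\,(b-b')}{|x-x'|^4}\,dx\,dx' .$$

Without the factor $\zeta\zeta'$ this would be the form of $\Lambda$. The identity

$$\overline{(\zeta a-\zeta'a')}(\zeta b-\zeta'b')=\zeta\zeta'\,\overline{(a-a')}(b-b')+(\zeta-\zeta')(\zeta\bar ab-\zeta'\bar a'b')$$

and an integration by parts give, respectively, the standard formulas

$$\begin{aligned}\langle\zeta a,\Lambda(\zeta b)\rangle&=[a,b]+\iint\bar ab\,\zeta\Lambda\zeta,\\ \langle\nabla(\zeta a),\nabla(\zeta b)\rangle&=\iint\zeta^2\nabla\bar a\cdot\nabla b-\iint\bar ab\,\zeta\Delta\zeta .\end{aligned}\tag{2.7}$$

Whenever we use them, $\bar ab$ will be $|u|^4$ or $|u|^3$, so the last terms are $O(E)$.

Where $u\ne0$, write locally $u=\rho e^{i\theta}$. Integrating over this set, define

$$p=\iint\zeta^2\rho|\nabla\rho|^2,\qquad n=\iint\zeta^2\rho^3|\nabla\theta|^2,\qquad I=\iint\zeta^2\rho^2\,\nabla\rho\cdot\nabla\theta .$$

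Then $I^2\le pn$. Put

$$T=2p+n+iI,\qquad A_0=\tfrac94p+n,\qquad A_1=\tfrac{13}4p+n+2|I| .$$

Since $\nabla w_j=\rho^je^{i\theta}\big((1+j)\nabla\rho+i\rho\nabla\theta\big)$, formula (2.7) gives

$$\begin{gathered}\langle\zeta w_1,\Lambda^2v\rangle=T+O(E),\\ \|\Lambda(\zeta w_{1/2})\|^2\le A_0+CE,\qquad\|\Lambda(\zeta w_{1/2\pm i})\|^2\le A_1+CE .\end{gathered}\tag{2.8}$$

Now take the real part of the scalar product of (2.2) with $\Lambda v$, and then with $\zeta w_1$. In both cases the time derivative contributes a nonnegative term. In the second case this is because

$$3\,\Re(\zeta\bar w_1\partial_tv)=\partial_t(\zeta^2|u|^3)+|u|^3\zeta\partial_t\zeta .$$

Let $K=|\Im[w_2,w_0]|$, $\alpha_*=(|\alpha|-\sqrt8)_+$ and $\beta_*=(|\beta|-\sqrt3)_+$. Using (2.4) and $2p+n\ge\sqrt8\,|I|$, we obtain

$$\begin{aligned}U&\le|\beta|K-\Re[w_2,w_0]+CE\le\beta_*K+CE,\\ W&\le|\alpha||I|-(2p+n)+CE\le\alpha_*|I|+CE .\end{aligned}\tag{2.9}$$

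For real $\tau$ we have $\|\zeta w_{3/2+i\tau}\|^2=W$. We integrate (2.6), with the sign of $\Im[w_2,w_0]$, and also (2.5). By (2.7), (2.8) and the Schwarz inequality,

$$\sqrt{10}\,K\le\sqrt{W(A_1+CE)}+CE,\qquad\|\Lambda^{1/2}(\zeta w_1)\|^2\le\tfrac{16}{15}\sqrt{W(A_0+CE)}+CE .\tag{2.10}$$

The Schwarz inequality also gives

$$|\langle\zeta w_1,\Lambda^2v\rangle|^2\le U\,\|\Lambda^{1/2}(\zeta w_1)\|^2 .\tag{2.11}$$

We claim that $|T|\le CE$, which by (2.9) proves the theorem. If the claim is false, there is a sequence of solutions with $T\ne0$ and $E/|T|\to0$. The quantities $|I|,A_0,A_1$ are $O(|T|)$. Inserting (2.8), (2.9) and (2.10) in (2.11), we find along this sequence

$$|T|^2\le\frac{16\,\alpha_*\beta_*}{15\sqrt{10}}\;|I|\sqrt{A_0A_1}+o(|T|^2).\tag{2.12}$$

On the other hand,

$$|I|\sqrt{A_0A_1}\le\frac{|I|(2A_0+A_1)}{2\sqrt2}\le\frac{\sqrt2}3\,|T|^2 .\tag{2.13}$$

The second inequality in (2.13) is equivalent to

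$$|I|\big(\tfrac{93}{16}p+\tfrac94n\big)+\tfrac12I^2\le(2p+n)^2 .$$

By monotonicity in $|I|$ and homogeneity, it is enough to check this for $p=1$, $n=\xi^2$, $|I|=\xi$. The difference of the two sides is then

$$\xi^4-\tfrac94\xi^3+\tfrac72\xi^2-\tfrac{93}{16}\xi+4=\big(\xi^2-\tfrac98\xi\big)^2+\big(\tfrac{93}{64}\xi-2\big)^2+\tfrac{503}{4096}\xi^2\ge0 .$$

Together, (2.12) and (2.13) force $\alpha_*\beta_*\ge45\sqrt5/16>6$. This contradicts (H1). ∎

The next estimate gains a negative power of $|t|$ over the bound on $\partial_tu$ in Lemma 1.

**Theorem 4.** *Suppose $|\psi|<\chi<\pi/2-|\phi-\psi|$, and let $\gamma=2-2\chi/\pi\in(1,2)$. Then, for every $d$ and $q$,*

$$\iint_{Q_1}|t|^{1-\gamma}|\partial_tu|^2\le C .$$

**Proof.** The inequality $|\phi-\psi|<\pi/2$ means $\alpha\beta>-1$, so both parts of Lemma 1 apply. Extend $u$ by $u(x,t)=u(x,0)$ for $t>0$. Let $\zeta$ be a cut-off for $Q_1$, $v=\zeta u$ and $z=\partial_tv$.

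The function $z$ has compact support, vanishes for $t>0$, and is smooth apart from a jump at $t=0$. Let $\hat z(k,\omega)$ be its unitary Fourier transform, with $\partial_t$ corresponding to $i\omega$. It is $O\big((1+|\omega|)^{-1}(1+|k|)^{-m}\big)$ for every $m$. Hence the integrals

$$X=\int|\omega|^{\gamma-1}|\hat z|^2\,dk\,d\omega,\qquad Y=\int|\omega|^{\gamma-2}|k|^2|\hat z|^2\,dk\,d\omega$$

are finite. We shall show that $X\le C$.

For $h>0$ put

$$d_hw(t)=w(t+h)-w(t),\qquad D_hw=h\,\partial_tw-d_hw,\qquad n_h(\omega)=1-e^{i\omega h}+i\omega h .$$

Then $D_hv=\partial_tG_h$, where

$$G_h(t)=-\int_0^h(h-s)z(t+s)\,ds,\qquad\hat G_h=-\omega^{-2}n_h\hat z .$$

The function $G_h$ is Lipschitz, has compact support and vanishes for $t\ge0$. Testing with $D_hv$ therefore uses the equation only where it holds. We divide (2.2) by $1+i\beta$, take the real part of its scalar product with $D_hv$, and integrate against $h^{-1-\gamma}dh$ over $(0,\infty)$. Three terms result.

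*The linear term.* Integration by parts and Plancherel's formula give

$$\langle D_hv,\ \partial_tv-(1+i\alpha)\Delta v\rangle=\int\overline{n_h}\,\omega^{-2}\big(i\omega+(1+i\alpha)|k|^2\big)|\hat z|^2\,dk\,d\omega .$$

With $\sigma=\operatorname{sgn}\omega$ we have

$$\int_0^\infty n_h\frac{dh}{h^{1+\gamma}}=-\Gamma(-\gamma)(-i\omega)^\gamma=\Gamma(-\gamma)|\omega|^\gamma e^{i\sigma\chi},\qquad\int_0^\infty|n_h|\frac{dh}{h^{1+\gamma}}=C|\omega|^\gamma ,$$

where $\Gamma(-\gamma)>0$. The second formula justifies the use of Fubini's theorem. Moreover

$$\Re\Big(e^{-i\sigma\chi}\,\frac{i\omega+(1+i\alpha)|k|^2}{1+i\beta}\Big)=\frac{|\omega|\sin(\chi+\sigma\psi)+|1+i\alpha|\,|k|^2\cos(\phi-\psi-\sigma\chi)}{|1+i\beta|}.$$

By the choice of $\chi$, the sine and the cosine are positive for both signs $\sigma$. The linear term thus contributes at least $c(X+Y)$.

*The nonlinear term.* Put $m_h=\min(h,h^2)$, which is integrable against $h^{-1-\gamma}dh$. We have

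$$D_hv=\zeta D_hu+uD_h\zeta-d_h\zeta\,d_hu ,$$

with $|D_h\zeta|\le Cm_h$, $|d_h\zeta|\le C\min(1,h)$ and $\|d_hu\|_{L^2(Q_2)}\le h\|\partial_tu\|_{L^2(Q_2)}$. By Lemma 1, the last two terms contribute $O(m_h)$ to $\Re\langle D_hv,\zeta f\rangle$.

For the first term, the convexity of $F$ as a function of $u$ gives $\Re(\bar fD_hu)\ge D_hF$. Since $F$ and $\zeta$ do not depend on $t$ for $t\ge0$,

$$\iint\zeta^2D_hF=\int_{\mathbb R^{d+1}}F\,\big[\zeta^2(t)-\zeta^2(t-h)-h\,\partial_t(\zeta^2)(t)\big]\,dx\,dt .$$

The bracket is $O(m_h)$. It is nonnegative outside $Q_2$, because $\zeta$ is nondecreasing in $t$ and $\partial_t\zeta=0$ there. Hence $\Re\langle D_hv,\zeta f\rangle\ge-Cm_h$, and the nonlinear term contributes at least $-C$.

*The right hand side.* We have $\langle D_hv,g\rangle=-\langle G_h,g_0+\operatorname{div}g_1\rangle$, where

$$g_0=\partial_t\big(u\,\partial_t\zeta+(1+i\alpha)u\Delta\zeta\big),\qquad g_1=-2(1+i\alpha)\,\partial_t(u\nabla\zeta).$$

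Its contribution is therefore at most

$$C\int|\omega|^{\gamma-2}|\hat z|\,\big(|\hat g_0|+|k||\hat g_1|\big)\,dk\,d\omega .\tag{2.14}$$

If $w$ is supported in $-4\le t\le0$, then $\int|\hat w(k,\omega)|^2dk\le C\|w\|^2$ for each $\omega$. As $-1<\gamma-2<0$, this and Plancherel's formula give $\int|\omega|^{\gamma-2}|\hat w|^2\,dk\,d\omega\le C\|w\|^2$. We apply this to $z,g_0,g_1$, whose norms are bounded by Lemma 1. Thus (2.14) is at most $C(1+\sqrt Y)$.

Altogether $c(X+Y)\le C(1+\sqrt Y)$, so $X\le C$. Finally,

$$X=c\int_{\mathbb R^d}dx\int_{\mathbb R^2}\frac{|z(x,t)-z(x,t')|^2}{|t-t'|^\gamma}\,dt\,dt'\ \ge\ \frac c{\gamma-1}\iint|t|^{1-\gamma}|z|^2 ,$$

as one sees by keeping only $t<0<t'$. On $Q_1$ we have $z=\partial_tu$. ∎

The last estimate is the one which is useful in arbitrary dimension.

**Theorem 5.** *Under (H3) there is $r>r_0$ such that*

$$\iint_{Q_1}|u|^{(q+1)r+2q}\le C .$$

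**Proof.** For $\kappa>0$ let

$$\eta_\kappa=\frac{\sqrt d\,|\beta-\kappa\alpha|}{2\sqrt\kappa},\qquad\lambda_\kappa=\sqrt{\alpha^2+\beta^2/\kappa}.$$

If $\alpha\beta\ne0$, the choice $\kappa=|\beta/\alpha|$ gives $\eta_\kappa=\eta$ and $\lambda_\kappa^2=\alpha^2+|\alpha\beta|$. If $\alpha=0$ or $\beta=0$, these values are approached as $\kappa\to\infty$ or $\kappa\to0$ respectively. By (H3) we can therefore fix $\kappa>0$, $r>r_0$ and $\delta>0$ such that $\nu=1-\eta_\kappa-\delta$ is positive and

$$(r-2)^2\lambda_\kappa^2\le4\nu(\nu+r-2).\tag{2.15}$$

Define

$$e=1+\tfrac12|\nabla u|^2+\kappa F,\qquad A=\sum_k\partial_k\bar u\,\nabla\partial_ku,\qquad B=\bar f\,\nabla u .$$

Then $\nabla e=\Re(A+\kappa B)$, and

$$\operatorname{div}A=|\nabla^2u|^2+\nabla\bar u\cdot\nabla\Delta u,\qquad\operatorname{div}B=\nabla\bar f\cdot\nabla u+\bar f\Delta u .$$

Substituting (2.1) in $\partial_te=\Re(\nabla\bar u\cdot\nabla\partial_tu+\kappa\bar f\partial_tu)$, we obtain

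$$\partial_te=\operatorname{div}(\nabla e-J)-N+(\beta-\kappa\alpha)\Im(\bar f\Delta u),\tag{2.16}$$

where

$$J=\alpha\,\Im A+\beta\,\Im B,\qquad N=|\nabla^2u|^2+(1+\kappa)H+\kappa|f|^2 .$$

Since $|\Delta u|\le\sqrt d\,|\nabla^2u|$, the last term of (2.16) is at most $\eta_\kappa N$.

We now bound $\nabla e$ and $J$ by disjoint parts of $N$. Write $|\Re A|=a_1|\nabla u|$ and $|\Im A|=a_2|\nabla u|$, with $a_1=a_2=0$ where $\nabla u=0$. Then $a_1^2+a_2^2\le|\nabla^2u|^2$. Set

$$N_1=a_1^2+\kappa H,\qquad N_2=a_2^2+\kappa|f|^2 ,$$

so that $N_1+N_2\le N$. By (2.3) and the Schwarz inequality,

$$\begin{aligned}|\nabla e|&\le a_1|\nabla u|+\sqrt{\kappa H}\sqrt{2\kappa F}\le\sqrt{2eN_1},\\ |J|&\le|\nabla u|\big(|\alpha|a_2+|\beta||f|\big)\le\lambda_\kappa\sqrt{2eN_2}.\end{aligned}\tag{2.17}$$

With $\xi=|\nabla e|/\sqrt{2e}\le\sqrt{N_1}$ it follows that

$$\nu N+(r-2)\frac{\nabla e\cdot(\nabla e-J)}{2e}\ge(\nu+r-2)\xi^2-(r-2)\lambda_\kappa\,\xi\sqrt{N_2}+\nu N_2\ge0 ,$$

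where the last step is (2.15). Multiplying (2.16) by $e^{r/2-1}$ therefore yields

$$\tfrac2r\,\partial_t(e^{r/2})+\delta\,e^{r/2-1}N\le\operatorname{div}\big(e^{r/2-1}(\nabla e-J)\big).\tag{2.18}$$

Let $\zeta$ be a cut-off for $Q_1$, $\vartheta=q/(q+1)$, and $m\ge2+r/\vartheta$ an integer. Put

$$D=\iint\zeta^me^{r/2-1}N,\qquad Y=\iint\zeta^{m-2}e^{r/2},\qquad Z=\iint\zeta^me^{r/2+\vartheta}.$$

Integrating (2.18) against $\zeta^m$ and using (2.17), we get $\delta D\le CY+C\sqrt{DY}$. Hence $D\le CY$.

To estimate $Z$, let $s=r/2+\vartheta-1$, so that $Z=\iint\zeta^me^s(1+\frac12|\nabla u|^2+\kappa F)$. Since $e\ge1$, the first term is at most $Y$. In the second we integrate by parts, using

$$|\operatorname{div}(\zeta^me^s\nabla u)|\le Ce^s\big(\zeta^m\sqrt N+\zeta^{m-1}\sqrt e\big).$$

In the third we use $F\le|u||f|\le C|u|\sqrt N$. As $|u|\le Ce^{(1-\vartheta)/2}$, the result is

$$Z\le Y+C\iint e^{(r+\vartheta-1)/2}\big(\zeta^m\sqrt N+\zeta^{m-1}\sqrt e\big)\le Y+C\sqrt Z\,\big(\sqrt D+\sqrt Y\big).$$

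Thus $Z\le CY$. By Hölder's inequality and the choice of $m$, we have $Y\le CZ^{r/(r+2\vartheta)}$. Therefore $Z\le C$, and the theorem follows from $e\ge\kappa F$. ∎

# III $L^\infty$ BOUNDS.

Equation (2.1) is invariant under

$$u\mapsto u^R,\qquad u^R(x,t)=R^{1/q}u(Rx,R^2t).$$

The constants of Section II do not depend on the solution, so we may apply the estimates to $u^R$ and let $R\to\infty$.

**Theorem 6.** *Under (H1), (H2) or (H3), every bounded smooth solution of (2.1) on $\mathbb R^d\times(-\infty,0]$ is identically zero.*

**Proof.** Assume (H1). We have $\iint_{Q_1}|u^R|^5=\iint_{Q_R}|u|^5$, so Theorem 3 shows that $u\in L^5(\mathbb R^3\times(-\infty,0))$. For $0<\epsilon<1$, Hölder's inequality on $Q_\epsilon$ and on $Q_4\setminus Q_\epsilon$ gives

$$\iint_{Q_4}|u^R|^2\le C\epsilon^3\|u\|_{L^5}^2+C\|u\|^2_{L^5(Q_{4R}\setminus Q_{\epsilon R})}.$$

The left side therefore tends to 0 as $R\to\infty$. A second application of Theorem 3 gives $\iint|u|^5=0$.

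Assume (H2). Choose $\chi$ slightly larger than $|\psi|$, so that Theorem 4 applies with $\gamma>d/2-1/q$. Applied to $u^R$, it gives

$$\iint_{Q_R}|t|^{1-\gamma}|\partial_tu|^2\le CR^{\,d-2/q-2\gamma}\to0 .$$

Thus $u$ is stationary, and $w=|u|^2$ satisfies $\Delta w\ge cw^{q+1}$ with $c=2(1+\alpha\beta)/(1+\alpha^2)>0$. At a maximum point of $w-\epsilon|x|^2$ we have $cw^{q+1}\le2d\epsilon$. Hence $w(x)\le\epsilon|x|^2+(2d\epsilon/c)^{1/(q+1)}$ for every $\epsilon>0$, and $w=0$.

Assume (H3). Theorem 5 applied to $u^R$ gives

$$\iint_{Q_R}|u|^{(q+1)r+2q}\le CR^{\,d-(q+1)r/q}.$$

The exponent of $R$ is negative because $r>dq/(q+1)$. ∎

To return to $CGL_q$ we need two standard facts. For the first see [C., Theorem 8]. The second follows from the interior estimates for parabolic systems with constant coefficients [L.S.U., Chapter VII].

**Theorem 7.** *(a) For $u_0\in L^\infty(\mathbb R^d)$, $CGL_q$ has a unique bounded solution on a time interval whose length is bounded below in terms of $\|u_0\|_\infty$. It is smooth for $t>0$.*

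*(b) A classical solution with $|u|\le2$ on $Q_2$ is smooth. Each of its derivatives is bounded on $Q_1$ by a constant depending only on the order of the derivative, on $d,q,\alpha,\beta$, and on a bound for the coefficients of $P$.*

We can now prove the main result.

**Theorem 8.** *Assume (H1), (H2) or (H3). There is a constant $C$, depending only on $d,q,\alpha,\beta$ and $P$, with the following property. For every open set $\Omega\subset\mathbb R^d$ and every classical solution of $CGL_q$ on $\Omega\times(0,T)$,*

$$|u(x,t)|\le C\Big(1+t^{-1/(2q)}+\operatorname{dist}(x,\partial\Omega)^{-1/q}\Big),\tag{3.1}$$

*the last term being absent if $\Omega=\mathbb R^d$. Consequently $CGL_q$ defines a global semiflow on $L^\infty(\mathbb R^d)$. Every orbit is bounded, and lies in the ball of radius $2C$ for all $t\ge1$.*

**Proof.** We claim that $R\,|u(0,0)|^q\le C$ for every classical solution on a neighbourhood of $\overline{Q_R}$, with $R\le1$. After a translation, the choice $R=\frac12\min(1,\sqrt t,\operatorname{dist}(x,\partial\Omega))$ then gives (3.1).

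Suppose instead that $R_n|u_n(0,0)|^q\to\infty$ for some solutions $u_n$ and radii $R_n\le1$. The function $\varrho(x,t)=\max(|x|,|t|^{1/2})$ is subadditive. Let $(x_n,t_n)$ maximize $(R_n-\varrho)|u_n|^q$ on $\overline{Q_{R_n}}$, and set

$$\ell_n=R_n-\varrho(x_n,t_n),\qquad\lambda_n=|u_n(x_n,t_n)|^{-q}.$$

Then $\ell_n/\lambda_n\to\infty$, so $\lambda_n\to0$. By maximality, $|u_n|^q\le2/\lambda_n$ on $(x_n,t_n)+Q_{\ell_n/2}$. The functions

$$\tilde u_n(x,t)=\lambda_n^{1/q}\,u_n(x_n+\lambda_nx,\ t_n+\lambda_n^2t)$$

are therefore bounded by 2 on $Q_{\ell_n/(2\lambda_n)}$, and $|\tilde u_n(0,0)|=1$.

They solve $CGL_q$ with $P$ replaced by $\lambda_n^{2+1/q}P(\lambda_n^{-1/q}\,\cdot\,)$. Since $P$ has degree at most $2q$, the coefficients of this polynomial tend to 0. By Theorem 7(b), a subsequence converges with all its derivatives on compact subsets of $\mathbb R^d\times(-\infty,0]$. The limit is a bounded smooth solution of (2.1) with modulus 1 at the origin. This contradicts Theorem 6 and proves (3.1).

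For $\Omega=\mathbb R^d$, the bound (3.1) and Theorem 7(a) allow every solution to be continued for all time. The remaining assertions follow from the same two facts. ∎

**Corollary 9.** *The conclusions of Theorem 8 hold for every $q\ge1$ in each of the following cases:*

*(i) $d\ge3$, $\alpha\beta\ge0$ and $\alpha(\alpha+\beta)\le4(d-1)/(d-2)^2$;*

*(ii) $d=3$, $\alpha\beta\ge0$ and $|\beta|\le1$, with no restriction on the size of $\alpha$;*

*(iii) $d=3$ and $-1/4\le\alpha\beta\le2$.*

**Proof.** For $d\ge3$ we have $2\le r_0<d$. If $\eta<1$, the function $(r-1-\eta)/(r-2)^2$ is strictly decreasing for $r>2$. Hence (H3) holds for every $q$ as soon as

$$\eta<1\quad\text{and}\quad(d-2)^2(\alpha^2+|\alpha\beta|)\le4(1-\eta)(d-1-\eta).\tag{3.2}$$

This proves (i).

In dimension 3 the second inequality of (H2) holds for all $q$ when $|\psi|\le\pi/4$, that is when $|\beta|\le1$. If $\alpha\beta\ge0$, then $|\psi|+|\phi-\psi|$ equals $|\phi|$ or $2|\psi|-|\phi|$. For $|\beta|\le1$ and $\alpha\ne0$ both are less than $\pi/2$. Since $\alpha=0$ is covered by (i), this proves (ii).

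Let $0\le\alpha\beta\le2$. Either $|\beta|\le1$ and (ii) applies, or $|\alpha|\le2$, so that $\alpha(\alpha+\beta)\le6$ and (i) applies.

Finally let $-1/4\le\alpha\beta<0$. If $\beta^2+2|\alpha\beta|<1$, then $|\phi|+2|\psi|<\pi/2$ and (H2) holds. Otherwise $\beta^2\ge1/2$, and so $\alpha^2\le1/8$. Since $\eta\le\sqrt3/2$,

$$\alpha^2+|\alpha\beta|\le\tfrac38<4-2\sqrt3\le4(1-\eta)(2-\eta),$$

which is (3.2). ∎

We end with finite systems. No boundary condition and no regularity of $\partial\Omega$ enter (3.1). For as long as a classical solution exists, it is bounded after time 1, and outside a boundary layer of width 1, by a number which depends only on the equation. This is the uniformity in the volume sought in [C.], now available under (H1), (H2) or (H3). The estimate is an interior one, and it makes no assertion about singularities on the boundary itself.

**References.**

[B.C.G.S.] K. Buck, A. Carballeira, J. Gómez-Serrano, J. Shi. Blow-up for energy supercritical defocusing nonlinear Schrödinger equations in dimensions three, four and five. arXiv:2609.23685.

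[C.] P. Collet. Thermodynamic limit of the Ginzburg-Landau equations. Nonlinearity 7 (1994); arXiv:patt-sol/9310002.

[C.L.S.Z.] X. Cheng, Z. Lyu, C. Sun, Y. Zheng. Long time dynamics for complex Ginzburg-Landau equations on three-dimensional Riemannian manifolds. arXiv:2610.11581.

[C.S.] Y. Chen, M. Struwe. Existence and partial regularity results for the heat flow for harmonic maps. Math. Z. 201 (1989).

[D.F.] J. Dahne, J.-L. Figueras. Self-similar singular solutions to the nonlinear Schrödinger and the complex Ginzburg-Landau equations. arXiv:2410.05480.

[D.G.L.] C. Doering, J. Gibbon, C. D. Levermore. Weak and strong solutions of the complex Ginzburg-Landau equation. Physica D 71 (1994).

[D.S.] J. Dahne, V. Šverák. Non-uniqueness for the complex Ginzburg-Landau equation. arXiv:2609.08985.

[G.V.] J. Ginibre, G. Velo. The Cauchy problem in local spaces for the complex Ginzburg-Landau equation. I: Physica D 95 (1996). II: Commun. Math. Phys. 187 (1997).

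[K.S.Z.] A. Kostianko, C. Sun, S. Zelik. Reaction-diffusion systems with supercritical nonlinearities revisited. arXiv:2006.05246.

[L.P.] V. Liskevich, M. Perelmuter. Analyticity of submarkovian semigroups. Proc. Amer. Math. Soc. 123 (1995).

[L.S.U.] O. Ladyzhenskaya, V. Solonnikov, N. Ural'tseva. *Linear and Quasi-linear Equations of Parabolic Type.* Amer. Math. Soc. (1968).

[M.1] A. Mielke. The complex Ginzburg-Landau equation on large and unbounded domains: sharper bounds and attractors. Nonlinearity 10 (1997).

[M.2] A. Mielke. Bounds for the solutions of the complex Ginzburg-Landau equation in terms of the dispersion parameters. Physica D 117 (1998).

[O.Y.] N. Okazawa, T. Yokota. Monotonicity method applied to the complex Ginzburg-Landau and related equations. J. Math. Anal. Appl. 267 (2002).

[P.Q.S.] P. Poláčik, P. Quittner, P. Souplet. Singularity and decay estimates in superlinear problems via Liouville-type theorems. Part II: parabolic equations. Indiana Univ. Math. J. 56 (2007).

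[P.S.] P. Plecháč, V. Šverák. On self-similar singular solutions of the complex Ginzburg-Landau equation. Commun. Pure Appl. Math. 54 (2001).

[V.] N. Varopoulos. Hardy-Littlewood theory for semigroups. J. Funct. Anal. 63 (1985).

[Z.F.] G. Zames, P. Falb. Stability conditions for systems with monotone and slope-restricted nonlinearities. SIAM J. Control 6 (1968).
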